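\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathcal T}}
\newcommand{\bord}{\partial}

\begin{document}

\title[Flat surfaces from the Dirichlet problem]{The Dirichlet problem on planar graphs and flat surfaces tiled by rectangles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded, $m$-connected planar region with a cellular decomposition whose edges carry conductances. Hersonsky showed that the solution of the discrete Dirichlet problem on $\Omega$ gives a singular flat surface of genus zero, tiled by one rectangle for each edge, whose area is the Dirichlet energy and whose boundary lengths are the boundary fluxes. We give a short proof. The rectangles are first attached to one another near their corners, which produces a sphere with one hole for each vertex and each face. Kirchhoff's laws then allow every unwanted hole to be folded shut. The proof uses neither level curves nor the case of an annulus, and adjacent vertices may have equal values.
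\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Omega$ be a planar region bounded by $m\geq 2$ disjoint Jordan curves, an outer one $E_1$ and inner ones $E_2^1,\ldots,E_2^{m-1}$. Fix a cellular decomposition $\T$ of $\Omega\cup\bord\Omega$ into triangles and quadrilaterals, a conductance $c(u,v)>0$ on each edge $[u,v]$, and a constant $k>0$. Write $g$ for the function on $\T^{(0)}$ which equals $k$ on $E_1$, vanishes on the inner curves, and satisfies
\[
\Delta g(v)=\sum_{u\sim v}c(u,v)\bigl(g(v)-g(u)\bigr)=0
\]
at every interior vertex $v$. At a boundary vertex the same sum is the {\it normal derivative} $\frac{\bord g}{\bord n}(v)$. The {\it energy} and the {\it fluxes} of $g$ are
\begin{gather*}
E(g)=\sum_{[u,v]\in\T^{(1)}}c(u,v)\bigl(g(u)-g(v)\bigr)^2,\\
\ell_0=\sum_{x\in E_1}\frac{\bord g}{\bord n}(x),\qquad
\ell_i=-\sum_{x\in E_2^i}\frac{\bord g}{\bord n}(x)\quad(1\leq i\leq m-1).
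\end{gather*}
The fluxes are to be the lengths of circles, so we must assume that they are nonzero.

The rectangle of an edge $[u,v]$ has height $|g(u)-g(v)|$ and width $c(u,v)|g(u)-g(v)|$. An edge with $g(u)=g(v)$, such as an edge in $\bord\Omega$, is called {\it null}; its rectangle is a point and takes no part in a tiling. A {\it singular flat surface} is locally Euclidean away from finitely many cone points. As in \cite{H1}, a tile has an embedded interior, but points of its boundary may be identified.

We give new proofs of the following results of Hersonsky, numbered as in \cite{H1}. The first is a sharper form of the second when $m=3$.

\begin{Thm}[Three boundary components]
\label{Th:pair}
If $m=3$, the surface $S_\Omega$ of Theorem~\ref{Th:ladder} is a pair of pants with a single singular point, of cone angle $4\pi$. The boundary circle corresponding to $E_1$ is at distance $k$ from each of the other two.
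\end{Thm}

The main theorem is the following. For $m\geq3$, its surface is what \cite{H1} calls a ladder of singular pairs of pants.

\begin{Thm}[Any number of boundary components]
\label{Th:ladder}
There are a compact, connected, singular flat surface $S_\Omega$ of genus zero, and a mapping $f$ placing the rectangle of each edge of $\T$ in $S_\Omega$, with the following properties.
\begin{enumerate}
\item The boundary of $S_\Omega$ consists of $m$ closed geodesics. They correspond to $E_1,E_2^1,\ldots,E_2^{m-1}$ and have lengths $\ell_0,\ell_1,\ldots,\ell_{m-1}$.
\item The rectangles tile $S_\Omega$, and every cone angle is a multiple of $2\pi$.
\item The mapping $f$ is boundary preserving: the tile of an edge with an end on $\bord\Omega$ has a side on the corresponding component of $\bord S_\Omega$.
\item The mapping $f$ is energy preserving: ${\rm Area}(S_\Omega)=E(g)$.
\end{enumerate}
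\end{Thm}

The statement in \cite{H1} introduces $S_\Omega$ by its boundary lengths, and the proof there constructs it. Existence is the only possible reading, since attaching a cylinder to a boundary circle keeps the lengths and changes the area.

\begin{Cor}
\label{Cor:surface}
The data determine a canonical closed singular flat surface of genus $m-1$ and area $2E(g)$, tiled by two copies of each rectangle. It is cut into two copies of $S_\Omega$ by closed geodesics of lengths $\ell_0,\ldots,\ell_{m-1}$.
\end{Cor}

\begin{proof}
Take the double of $S_\Omega$. It depends on no choices, by Remark~\ref{re:canonical}.
\end{proof}

The classical case of an annulus, on which the proof in \cite{H1} is built, is here a consequence of the main theorem.

\begin{Thm}[Two boundary components \cite{BSST}]
\label{Th:annulus}
If $m=2$, then $S_\Omega$ is a straight Euclidean cylinder of height $k$ and circumference $\ell_0$, and every tile is embedded.
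\end{Thm}

The idea of the proof is to settle the topology before doing most of the gluing. We attach the rectangles to one another only along short tabs at their corners. The result can be drawn on the sphere around the graph, so it has genus zero, with one hole for each vertex and each face. Apart from the $m$ holes that come from $\bord\Omega$, the rim of each hole runs back and forth in one direction with total displacement zero. For a vertex this is the equation $\Delta g=0$. For a face it says that the increments of $g$ along a closed walk add up to zero. A single folding lemma closes the holes of both kinds.

In \S\ref{se:Pre} we pass to a graph on the sphere, and in \S\ref{se:fold} we prove the folding lemma. Theorem~\ref{Th:ladder} is proved in \S\ref{se:main}. In \S\ref{se:special} we deduce Theorems~\ref{Th:annulus} and~\ref{Th:pair}.

\begin{Rem}
The dictionary between rectangles and electrical networks is due to Dehn \cite{De} and to Brooks, Smith, Stone and Tutte \cite{BSST}. It was developed further by Benjamini and Schramm \cite{BS} and by Kenyon \cite{Ke}. A recent short treatment of the cylinder, using the conjugate function and level sets, is given by Pechersky \cite[\S2]{Pe}; it concerns one source and one sink.

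The proof of Theorem~\ref{Th:ladder} in \cite{H1} classifies the level curves of an extension of $g$ and uses an index formula to find singular ones along which to cut. It then solves modified boundary value problems on the pieces, tiles each piece by means of Theorem~\ref{Th:annulus} and a limiting argument, and matches the tilings along the cuts. None of these steps is needed below. The sequel \cite{H2} extends the theorem to mixed boundary conditions.

The other works closest to ours are the following. Chien \cite{Ch} constructs tiled flat cone metrics from discrete harmonic $1$-chains on closed surfaces and on surfaces with boundary, obtaining a discrete Poincar\'e--Hopf theorem on the way and treating non-generic chains separately. The acknowledgement in \cite{H3} traces this project of Chien and Luo to ideas of Calegari. Gortler and Thurston \cite{GT} define discrete quadratic differentials using two kinds of marks on the corners of an embedded graph, and our two kinds of tabs are a marking of this sort. We rely here on the abstract of \cite{Ch} and the opening of \cite{GT}, and we claim no priority for the idea of assembling a surface from its tiles. The medial graph is classical, and so is the fold, which is the cancellation of $aa^{-1}$ in the classification of surfaces. What we offer is the order of operations, tabs first and folds second, which makes the topology evident and needs no genericity.
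\end{Rem}

\section{Preliminaries - the network on the sphere}
\label{se:Pre}

If $g$ takes an extreme value at an interior vertex, it takes that value at all the neighbors, and eventually on $\bord\Omega$. Hence $0\leq g\leq k$.

Collapse $E_1,E_2^1,\ldots,E_2^{m-1}$ to points $p_0,p_1,\ldots,p_{m-1}$, called {\it poles}. This turns $\Omega\cup\bord\Omega$ into an oriented sphere. Erase the null edges, and then the interior vertices that are left isolated. What remains is a graph $G$ on the sphere, without loops but possibly with parallel edges. Direct each edge towards the larger value of $g$. For an edge $e$ from $u$ to $v$, put
\[
w_e=c(u,v)\bigl(g(v)-g(u)\bigr)>0,\qquad R_e=[0,w_e]\times[g(u),g(v)].
\]
We call $w_e$ the width of $e$, and we regard the rectangles $R_e$ as disjoint.

\begin{Lem}
\label{le:graph}
The graph $G$ has the following properties.
\begin{enumerate}
\item At a vertex which is not a pole, the incoming edges and the outgoing edges have the same total width.
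\item All edges at $p_0$ are incoming, and all edges at the other poles are outgoing. The total width at $p_i$ is $\ell_i$.
\item $G$ is connected.
\end{enumerate}
\end{Lem}

\begin{proof}
Assertion (1) is the equation $\Delta g=0$. Assertion (2) follows from $0\leq g\leq k$ and the definition of $\ell_i$. No vertex is isolated, since the fluxes are nonzero. So by (1) and (2) every vertex other than $p_0$ has an outgoing edge. Following outgoing edges strictly increases $g$, and therefore leads from any vertex to $p_0$.
\end{proof}

In particular, each face of $G$ is a disc bounded by one closed walk.

\section{Topology and geometry of folding}
\label{se:fold}

\begin{Def}
Take finitely many rectangles with horizontal and vertical sides, and divide their sides into finitely many segments. Glue some of the segments in pairs by translations, always from a top side to a bottom side or from a left side to a right side. The result is called a {\it rectangle surface}.
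\end{Def}

Around an endpoint of a segment, finitely many sectors are glued in a row or in a cycle. Thus a rectangle surface is a compact oriented surface, flat away from finitely many points and tiled by its rectangles. Translations preserve directions, so the angle at every interior point is a positive multiple of $2\pi$.

Traversing each rectangle counterclockwise makes every segment a vector. A boundary circle of the surface is {\it balanced} if its segments are all horizontal or all vertical, and their sum is zero.

\begin{Lem}
\label{le:fold}
Let $C$ be a balanced boundary circle of a connected rectangle surface $X$. Then $C$ can be glued to itself so as to give a rectangle surface of the same genus as $X$, with boundary $\bord X\setminus C$.
\end{Lem}

\begin{proof}
Divide $C$ into {\it runs}, that is, maximal arcs of constant direction. There are at least two, because $C$ is balanced. At a point where two runs meet, a {\it fold} glues the arc of some length $\delta$ before the point to the arc of length $\delta$ after it, matching points at equal distance from it. The two arcs have opposite directions, so after subdivision the result is again a rectangle surface.

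A fold preserves the genus. Indeed, let each arc consist of $n$ segments. If the arcs do not fill their boundary circle, the fold reduces the numbers of edges and of vertices by $n$ each, and the rest of the circle is still one circle. If they fill it, the fold removes $n$ edges, $n-1$ vertices and one boundary circle. In both cases the Euler characteristic plus the number of boundary circles is unchanged.

Let $2\delta$ be the length of a shortest run. Fold by $\delta$ at each of the points where two runs meet, one after another; the arcs involved have disjoint interiors. Every run loses length $2\delta$. Either nothing is left of $C$, or what is left is a balanced circle with fewer runs, and we repeat.
\end{proof}

\section{The case of an $m$-connected planar region}
\label{se:main}

\begin{proof}[Proof of Theorem~\ref{Th:ladder}]
{\it Step 1: the tabs.}
Draw a small copy of each $R_e$ on the sphere over the middle of $e$, preserving orientation, so that $e$ enters at the midpoint of the bottom and leaves at the midpoint of the top. Each horizontal side then looks towards an end of $e$, and each vertical side lies in a face of $G$.

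Let $e'$ be the edge that follows $e$ counterclockwise at a vertex $v$, with $e'=e$ if $v$ has degree one. One corner of $R_e$ and one corner of $R_{e'}$ point into the sector at $v$ from $e$ to $e'$. This pairs off all the corners of all the rectangles. There are four possibilities, according to the directions of $e$ and $e'$ at $v$.
\begin{center}
\medskip
\begin{tabular}{ll|ll|l}
$e$ & $e'$ & corner of $R_e$ & corner of $R_{e'}$ & tabs\\ \hline
out & out & bottom left & bottom right & vertical\\
in & in & top right & top left & vertical\\
out & in & bottom left & top left & horizontal\\
in & out & top right & bottom right & horizontal
\end{tabular}
\medskip
\end{center}
Fix $\varepsilon>0$ less than half of every side length. The {\it tab} at a corner is the segment of length $\varepsilon$ that starts there and runs along the side named in the last column. The tabs are pairwise disjoint. In each row, the translation matching the two corners also matches the two tabs, and it pairs a left side with a right side or a top with a bottom. Gluing the tabs in this way gives a rectangle surface $M$.

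\smallskip
{\it Step 2: the topology of $M$.}
In the drawing, join each pair of tabs by a thin band across their sector, keeping the bands disjoint. The rectangles and bands form a subsurface of the sphere, a thickening of the medial graph of $G$. It is connected because $G$ is. It is homeomorphic to $M$, since joining two tabs by a band has the same topological effect as gluing them directly, and both operations respect the orientations of the rectangles. So $M$ is connected and has genus zero.

Each band has two free edges. The one nearer to $v$ links the horizontal sides of $R_e$ and $R_{e'}$ that look towards $v$. The other links two consecutive vertical sides in the face containing the sector. Hence $\bord M$ consists of one circle $C_v$ for each vertex $v$ and one circle $C_F$ for each face $F$. The circle $C_v$ is made of the horizontal sides that look towards $v$, and $C_F$ is made of the vertical sides that lie in $F$, in both cases with the tabs removed.

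\smallskip
{\it Step 3: the boundary circles.}
Paired tabs are opposite vectors and are removed from the same circle. We may therefore add up whole sides when testing whether a circle is balanced.

If $v$ is not a pole, $C_v$ consists of the bottoms of the rectangles of outgoing edges, which point right, and the tops of those of incoming edges, which point left. It is balanced by Lemma~\ref{le:graph}(1).

For a face $F$, follow its boundary walk with $F$ on the right. An edge $e$ traversed forwards contributes the right side of $R_e$, which points up. An edge traversed backwards contributes the left side, which points down. In either case the signed length of the side is the increment of $g$ along that step. The walk is closed, so $C_F$ is balanced.

At a pole $p_i$ only the first two rows of the table occur, by Lemma~\ref{le:graph}(2). So $C_{p_i}$ consists of whole horizontal sides, one for each edge at $p_i$, and exactly two right angles meet at each junction. It is a closed geodesic of length $\ell_i$.

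\smallskip
{\it Step 4: closing the holes.}
Apply Lemma~\ref{le:fold} in turn to all the boundary circles other than $C_{p_0},\ldots,C_{p_{m-1}}$. Distinct boundary circles are disjoint, so closing one affects neither the segments nor the angles along the others. We obtain a connected rectangle surface $S_\Omega$ of genus zero, bounded by the $C_{p_i}$. Let $f(e)$ be the image of $R_e$. Assertions (1) and (3) follow from the description of $C_{p_i}$, and (2) holds for every rectangle surface. Finally,
\[
{\rm Area}(S_\Omega)=\sum_e{\rm Area}(R_e)=\sum_{[u,v]\in\T^{(1)}}c(u,v)\bigl(g(u)-g(v)\bigr)^2=E(g).\qedhere
\]
\end{proof}

\begin{Rem}
\label{re:canonical}
The pair $(S_\Omega,f)$ does not depend on $\varepsilon$. By the table, the tabs sit exactly where the cyclic sequence of whole sides around a vertex or a face reverses direction. They are thus the initial parts of the first round of folds in Lemma~\ref{le:fold}, and increasing $\varepsilon$ decreases the first $\delta$ by the same amount. The lemma makes no choices that affect the result.
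\end{Rem}

\section{The cases of an annulus and a pair of pants}
\label{se:special}

We need two observations about $S_\Omega$. First, the Gauss--Bonnet formula for a compact singular flat surface $S$ with geodesic boundary and cone angles $\theta_j$ reads $\sum_j(2\pi-\theta_j)=2\pi\chi(S)$. For $S_\Omega$ it gives
\begin{equation}
\label{eq:GB}
\sum_j\Bigl(\frac{\theta_j}{2\pi}-1\Bigr)=m-2,
\end{equation}
and every singular point contributes a positive integer to this sum.

Second, the vertical coordinate $y$ of the rectangles is well defined on $S_\Omega$. Indeed, tabs are glued at equal heights, and a fold identifies points reached from a common point by equal displacements. We have $y=k$ on $C_{p_0}$ and $y=0$ on the other boundary circles. From every point outside $C_{p_0}$ one can move vertically upwards. Such a path meets each cone point at most once, so it can be continued until it reaches $C_{p_0}$. In the same way, every point is joined to $\{y=0\}$ by a downward vertical path.

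\subsection{Annulus}

\begin{proof}[Proof of Theorem~\ref{Th:annulus}]
By (\ref{eq:GB}) there is no singular point. So every point lies on exactly one vertical segment of length $k$ from $C_{p_1}$ to $C_{p_0}$. These segments identify $S_\Omega$ isometrically with $C_{p_0}\times[0,k]$.

Given an edge $e$ of $G$, choose a height $t$ between the values at its ends which is not a value of $g$. The boundary of a $2$-cell of $\T$ containing $e$ is a cycle, so it crosses the value $t$ along a second edge. The circle $\{y=t\}$ therefore passes through the interior of a second tile. Hence $w_e<\ell_0$, and the tile of $e$ is embedded.
\end{proof}

\subsection{Pair of pants}

\begin{proof}[Proof of Theorem~\ref{Th:pair}]
By (\ref{eq:GB}) there is exactly one singular point, and its angle is $4\pi$. A path from $C_{p_1}$ or $C_{p_2}$ to $C_{p_0}$ changes $y$ by $k$, so its length is at least $k$. An upward vertical path has length exactly $k$.
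\end{proof}

\begin{Rem}
For any $m$, the curvature can be traced to individual vertices and faces. Suppose that a balanced circle of $M$ has $2s$ runs, and that its folds divide it into $2n$ segments. The angle of $M$ is $2\pi$ at the $2s$ ends of runs and $\pi$ at the other division points. By the count in Lemma~\ref{le:fold}, these $2n$ points become $n+1$ points of $S_\Omega$. Their total angle excess is
\[
(2n+2s)\pi-2\pi(n+1)=2\pi(s-1).
\]
This equals the excess of the cone point of angle $2\pi s$ which the proof in \cite{H1} assigns to a vertex with $2s$ sign changes. In our surface it may be shared among several cone points when $s\geq3$.
\end{Rem}

\begin{Rem}
The proof in \cite{H1} assumes that adjacent vertices have different values, except along a boundary component. This implies our assumption that the fluxes are nonzero, since some edge leaves each boundary component. Also, the sums defining the energy and the normal derivative in \cite{H1} omit edges with both ends on $\bord\Omega$. This matters only for an edge joining $E_1$ directly to an inner curve. To follow that convention, erase such edges together with the null ones; the proof of Theorem~\ref{Th:ladder} is unchanged.
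\end{Rem}

\end{document}
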